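\documentclass[graybox]{svmult}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{algorithm,algorithmic}
\usepackage{url}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}

\title*{Nearly Optimal Higher-Order Sampling via Rerouting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{
We construct an acceptance rule for Markov chain Monte Carlo with $d$ independent proposals per step, and compute its spectral gap exactly. For every target and observable, the resulting sampler is at least as efficient as $d$ consecutive steps of the independence Metropolis sampler. Those in turn dominate multiple-try Metropolis and the higher-order Barker and Metropolis samplers. The new gap is at least $3/4$ of the largest that any exact rule can have. When the second moment of the importance weights is $o(d)$, both the gap and the rate of convergence in total variation are asymptotically optimal. We also solve the linear program behind Huntsman's higher-order programming sampler, and show that its gap can tend to zero as $d$ grows.
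}

\section{Introduction}
\label{sec:intro}

A Markov chain Monte Carlo (MCMC) algorithm with several proposals must choose its next state from a pool formed by those proposals and the current state. Huntsman \cite{huntsman2020,huntsman2021} organized the possible choices as a monoid of stochastic matrices that fix the target. From it he obtained the higher-order Barker and Metropolis samplers (HOBS and HOMS) and, by linear programming, the higher-order programming sampler (HOPS). His experiments, which used uniform proposals, favored the HOPS. They leave open whether any of these rules is close to the best possible.

For independent proposals there is a demanding benchmark. One can evaluate the $d$ proposals in parallel, pass them through $d$ ordinary Metropolis steps, and keep the final state. This \emph{thinned} sampler converges faster than multiple-try Metropolis \cite{yang2023}, which in turn beats the HOBS \cite{bertholom2026}. We know of no rule that has been proved to improve on it.

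We give such a rule, the \emph{higher-order rerouting sampler} (HORS). Let $W$ be the supremum of the normalized importance weights, $\sigma^2$ their second moment, and $S$ the total weight of $d$ proposals. We prove the following.
\begin{itemize}
\item For every observable, the HORS has asymptotic variance no larger than that of the thinned sampler. Its spectral gap is strictly larger unless the weights take only the values $0$ and $W$ (Theorem \ref{thm:gap}).
\item For atomless proposals, no exact rule has gap above $G := \EE \min(1,S/W)$ (Theorem \ref{thm:limit}). The HORS always has gap at least $\frac34 G$, and at least $(1-o(1))G$ if $\sigma^2 = o(d)$ (Theorem \ref{thm:near}). The thinned sampler guarantees only $(1-1/e)G$.
\item If $\sigma^2 = o(d)$, the HORS also attains the optimal rate in total variation (Theorem \ref{thm:tv}).
\item The HOPS has a closed form. For continuously distributed weights it is reversible, and its gap tends to zero as $d \to \infty$ (Theorem \ref{thm:hops}).
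\item Already for $d=2$, no rule attains $G$ for all targets (Theorem \ref{thm:obstruction}).
\end{itemize}
When $d \to \infty$ with $\sigma^2 = o(d)$ and $d/W \to s \in (0,\infty)$, the comparison is as follows.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
sampler & limiting spectral gap \\
\hline
HOBS, HOMS, multiple-try Metropolis & at most $s/(1+s)$ \\
thinned Metropolis & $1-e^{-s}$ \\
HORS & $\min(1,s)$ \\
any exact rule & at most $\min(1,s)$ \\
\hline
\end{tabular}
\end{center}
We construct the sampler in \S \ref{sec:construction} and analyze it in \S \ref{sec:behavior}.

\section{Sampling via rerouting}
\label{sec:construction}

After fixing notation and discussing earlier work in \S \ref{sec:background}, we show in \S \ref{sec:monoid} that every exact rule comes from Huntsman's monoid, which yields the bound $G$. In \S \ref{sec:thinned} we locate the thinned sampler inside the monoid. A change of one limit of integration then produces the HORS in \S \ref{sec:hors}.

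\subsection{Background}
\label{sec:background}

\subsubsection{Markov chain Monte Carlo with independent proposals}

Let $p \ll q$ be probability measures on a standard Borel space, with $p$ not a point mass. We can sample from $q$ and evaluate $w := dp/dq$ up to a constant factor. Write $W := \operatorname{ess\,sup} w$ and $\sigma^2 := \int w^2 \, dq$. Unless stated otherwise, $W$ is finite and $w \le W$ everywhere. Chains start at states of positive weight.

Fix $d \ge 2$. A \emph{pool} consists of the current state $Y_0$ and independent proposals $Y_1,\dots,Y_d \sim q$. We abbreviate $w_j := w(Y_j)$, $f_j := f(Y_j)$ and $S := w_1+\dots+w_d$. An \emph{acceptance rule} selects the next state from the pool, with probabilities that are measurable functions of the ratios of the weights. The rule is \emph{exact} if the resulting chain preserves $p$ for every pair $(p,q)$.

For a kernel $P$ that preserves $p$, and for $f \in L^2(p)$, set
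\begin{equation*}
\cE_P(f) := \frac12 \iint (f(x)-f(y))^2 \, p(dx) P(x,dy), \qquad \gap(P) := \inf_f \frac{\cE_P(f)}{\Var_p f}.
\end{equation*}
We write $P \succeq P'$ if $\cE_P(f) \ge \cE_{P'}(f)$ for all $f$. For reversible kernels, this implies that every ergodic average has asymptotic variance at most as large under $P$ as under $P'$ \cite{tierney1998,mira2001}. Moreover, for reversible $P$ the worst ratio of asymptotic variance to $\Var_p f$ is $2/\gap(P)-1$.

\subsubsection{Related work}

The HOBS goes back to \cite{tjelmeland2004,neal2011} and, for independent proposals, is iterated sampling importance resampling \cite{andrieu2010}. The HOMS is a case of a construction in \cite{delmas2009}. Yang and Liu \cite{yang2023} found the exact rate of the multiple-try Metropolis independence sampler (MTM-IS) and proved that the thinned sampler is at least as fast. Bertholom, Douc and Roueff \cite{bertholom2026} showed that MTM-IS dominates the HOBS in Peskun's order \cite{peskun1973}. Pozza and Zanella \cite{pozza2024} proved that $d$ proposals multiply the Metropolis gap by at most $d$. For independent proposals their bound is $d/W$, which $G$ refines for exact rules.

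The independence Metropolis kernel was diagonalized by Liu \cite{liu1996}, and its powers were computed by Smith and Tierney \cite{smith1996}; see also \cite{wang2022}. The thinned sampler has gap $1-(1-1/W)^d$. Our formula for it in \S \ref{sec:thinned} is a poolwise form of these results. Averaging over orderings of the proposals appears in \cite{jacob2011}. Kurennoy, Yarullin and Reid \cite{kurennoy2026} prove that Metropolis selection cannot be uniformly improved among rules that see only weights. Their criterion is the law of one selected candidate, whereas ours concerns a stationary chain.

Rules that reduce self-transitions on a finite set are given in \cite{frigessi1992,suwa2010,neal2024}. The idea of diverting transitions between light states through a heavy one is taken from these, and most directly from Neal's antithetic modifications \cite{neal2024}. Neal's modifications increase the Dirichlet form within each pool. Ours need not: it does so after averaging over independent proposals. We are not aware of a formula for the gap of those earlier rules in the present setting.

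\subsection{The positive monoid of a pool}
\label{sec:monoid}

A \emph{flow} assigns to $(w_0,\dots,w_d)$ a nonnegative matrix $F$ whose $i$th row and $i$th column each sum to $w_i$. We require $F$ to be measurable, homogeneous of degree one, and equivariant under relabeling. The matrix $(F_{ij}/w_i)$ then lies in the monoid that \cite{huntsman2021} associates with the pool. The corresponding rule moves to $Y_j$ with probability $F_{0j}/w_0$.

\begin{lemma}
\label{lem:flow}
Every flow defines an exact rule, whose chains are reversible if $F$ is symmetric. With $Y_0,\dots,Y_d$ all drawn independently from $q$,
\begin{equation}
\label{eq:dirichlet}
\cE(f) = \frac{1}{2(d+1)} \, \EE \sum_{i,j} F_{ij}(f_i-f_j)^2 = \frac{d}{2} \, \EE \, F_{01}(f_0-f_1)^2 .
\end{equation}
Conversely, every exact rule generates the same chains as some flow.
\end{lemma}

\begin{proof}
If $X_0 \sim p$, exchangeability gives
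\begin{equation*}
\EE \, g(X_0,X_1) = \EE \sum_j F_{0j} \, g(Y_0,Y_j) = \frac{1}{d+1} \, \EE \sum_{i,j} F_{ij} \, g(Y_i,Y_j),
\end{equation*}
which proves the direct assertions.

For the converse, average the selection probabilities $K_j$ over orderings of the proposals. This does not change the chain. Let $F_{kj}$ be $w_k$ times the probability of selecting $j$ when $k$ is the current member of the pool. Now run the rule on the state space $\{0,\dots,d\}$, with these unnormalized weights and arbitrary $q$. Stationarity at $i$ reads
\begin{equation*}
\sum_{y_0,\dots,y_d} q_{y_0} \cdots q_{y_d} \, w_{y_0} \sum_j K_j(w_{y_0},\dots,w_{y_d}) \left( 1\{y_j=i\} - 1\{y_0=i\} \right) = 0 .
\end{equation*}
The left side is a homogeneous polynomial in $q$ that vanishes on the open simplex, hence identically. Its coefficient of $q_0 \cdots q_d$ is $d! \, (\sum_k F_{ki} - w_i)$, so $F$ has the required column sums.
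\end{proof}

\begin{theorem}
\label{thm:limit}
Let $P$ come from an exact rule, reversible or not, and let
\begin{equation}
\label{eq:G}
G := \EE \min(1,S/W) \le \min(1,d/W).
\end{equation}
If $q$ is atomless, then $\gap(P) \le G$ and $\operatorname{ess\,sup}_x \| P^n(x,\cdot)-p \|_{TV} \ge (1-G)^n$. If the state space is finite and $w(x_*) = W$, then $\gap(P) \le G/(1-p(x_*))$.
\end{theorem}

\begin{proof}
The inequality in \eqref{eq:G} is Jensen's. By Lemma \ref{lem:flow}, $\sum_{j \ge 1} F_{0j} = \sum_{j \ge 1} F_{j0} \le S$. Hence a state of weight $v$ accepts a proposal with probability at most $G(v) := \EE \min(1,S/v)$, a continuous function of $v$. For any set $A$,
\begin{equation}
\label{eq:indicator}
\cE_P(1_A) = \int_A P(x,A^c) \, p(dx), \qquad \Var_p 1_A = p(A)(1-p(A)).
\end{equation}
In the finite case take $A = \{x_*\}$. In the atomless case take $A \subset \{w > W-\varepsilon\}$ with $0 < p(A) < \varepsilon$, and let $\varepsilon \to 0$. Finally, $P^n(x,\{x\}) \ge (1-G(w(x)))^n$, while $p(\{x\}) = 0$ in the atomless case.
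\end{proof}

\subsection{Barker, Metropolis and thinned samplers}
\label{sec:thinned}

Write $\bar S := w_0+S$. For $i \ne j$, the flows of the HOBS, the HOMS and MTM-IS are respectively
\begin{equation}
\label{eq:classical}
\frac{w_i w_j}{\bar S}, \qquad \frac{w_i w_j}{\bar S - \min_l w_l}, \qquad \frac{w_i w_j}{\bar S - \min(w_i,w_j)} .
\end{equation}
With $a := \max_l w_l$, we also consider
\begin{equation}
\label{eq:F0}
F^0_{ij} := w_i w_j \int_0^{1/a} \prod_{l \ne i,j} (1-t w_l) \, dt \qquad (i \ne j),
\end{equation}
with the diagonal determined by the row sums. For $t \ge 0$ define
\begin{equation*}
L_t := \{x : t w(x) < 1\}, \qquad m(t) := p(L_t), \qquad \ell(t) := \int (1-tw)_+ \, dq,
\end{equation*}
so that $\ell' = -m$ almost everywhere. Given $f$, let $\mu_t$ be its $p$-mean on $L_t$, and put $V(t) := \int_{L_t} (f-\mu_t)^2 \, dp$. Both are taken to be zero if $m(t) = 0$.

\begin{lemma}
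\label{lem:thinned}
$F^0$ is a symmetric flow. Its kernel is $M^d$, where $M$ is the independence Metropolis kernel, and its Dirichlet form is
\begin{equation}
\label{eq:E0}
\cE^0(f) = d \int_0^\infty \ell(t)^{d-1} m(t) V(t) \, dt .
\end{equation}
Moreover, $M^d \succeq \text{\rm MTM-IS} \succeq \text{\rm HOMS} \succeq \text{\rm HOBS}$.
\end{lemma}

\begin{proof}
The integrands in a row of \eqref{eq:F0} sum to a derivative, giving
\begin{equation}
\label{eq:rows}
\sum_{j \ne i} F^0_{ij} = w_i \Big( 1 - \prod_{l \ne i} (1-w_l/a) \Big) \le w_i .
\end{equation}
So $F^0$ is a flow. Since $F^0_{01} = w_0 w_1 \int_0^\infty 1\{Y_0,Y_1 \in L_t\} \prod_{l \ge 2} (1-tw_l)_+ \, dt$, we obtain \eqref{eq:E0} from \eqref{eq:dirichlet} and
\begin{equation*}
\frac12 \iint_{L_t \times L_t} (f(x)-f(y))^2 \, p(dx) p(dy) = m(t) V(t).
\end{equation*}
The operators $N_t f := 1_{L_t}(f-\mu_t)$ are orthogonal projections, with $N_s N_t = N_{\max(s,t)}$ and $V(t) = \langle f,N_t f \rangle$. By \eqref{eq:E0}, the transition operator is $I + \int (\ell^d)' N_t \, dt$. If $g(0) = h(0) = 1$ and $g',h'$ are integrable, splitting a double integral along the diagonal gives
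\begin{equation*}
\Big( I + \int g' N_t \, dt \Big) \Big( I + \int h' N_t \, dt \Big) = I + \int (gh)' N_t \, dt .
\end{equation*}
For a single proposal $F^0_{01} = \min(w_0,w_1)$, which gives $M$. Hence $d$ proposals give $M^d$.

The last two comparisons are immediate from \eqref{eq:classical}. For the first, note that both kernels move from $x$ to $y$ with $p$-density of the form $k(1/\max(w(x),w(y)))$. Here $k(u) = d \int_0^u \ell^{d-1} dt$ for $M^d$, and $k(u) = d \, \EE [u/(1+u(S-w_1))]$ for MTM-IS. In each case the Dirichlet form is $\int_0^\infty k' m V \, dt$, and $\int_0^u k' m \, dt$ is the acceptance probability at weight $1/u$. As $V$ is nonnegative and nonincreasing, it suffices to compare acceptance probabilities in each pool. Put $x_j := uw_j$. If some $x_j \ge 1$, then $F^0$ accepts surely. Otherwise $1-tx_l \ge (1-t)^{x_l}$ on $[0,1]$, so $F^0$ accepts with probability
\begin{equation*}
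\sum_j x_j \int_0^1 \prod_{l \ne j} (1-tx_l) \, dt \ge \sum_j \frac{x_j}{1+\sum_{l \ne j} x_l},
\end{equation*}
with indices running over the proposals. The right side is the acceptance probability of MTM-IS.
\end{proof}

By \eqref{eq:rows}, only the heaviest member of a pool ever stays put under $F^0$. No off-diagonal entry can therefore be raised without lowering another, so a Peskun-type improvement of this flow is impossible.

\subsection{The higher-order rerouting sampler}
\label{sec:hors}

Let $*$ be an index of largest weight $a$, and let $b$ be the largest remaining weight. Put $\Pi(t) := \prod_{l \ne *} (1-tw_l)$. Subscripts on $\Pi$ indicate omitted factors, and sums over $j \ne k$ run over ordered pairs of indices other than $*$. Thus
\begin{equation}
\label{eq:derivatives}
-\Pi' = \sum_{j \ne *} w_j \Pi_j, \qquad \Pi'' = \sum_{j \ne k} w_j w_k \Pi_{jk} .
\end{equation}

\begin{svgraybox}
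For pairs that avoid the heaviest state, continue the integral in \eqref{eq:F0} from $1/a$ to $1/b$ and take the positive part. Send all remaining mass of the lighter states to the heaviest one.
\end{svgraybox}

Explicitly, for distinct $j,k \ne *$ we set $F_{jj} := 0$ and
\begin{equation}
\label{eq:hors}
\begin{gathered}
F_{jk} := w_j w_k \left( \int_0^{1/b} (1-ta) \Pi_{jk}(t) \, dt \right)_{\!+}, \\
F_{j*} = F_{*j} := w_j - \sum_{k \ne j,*} F_{jk}, \qquad F_{**} := a - \sum_{j \ne *} F_{*j} .
\end{gathered}
\end{equation}
If $b = 0$, we take $F_{jk} = 0$.

\begin{lemma}
\label{lem:hors}
Equation \eqref{eq:hors} defines a symmetric flow.
\end{lemma}

\begin{proof}
Assume $b > 0$, the other case being trivial. The amount removed from the pair $(j,k)$ is
\begin{equation}
\label{eq:eta}
\eta_{jk} := F^0_{jk} - F_{jk} = w_j w_k \min \left\{ \int_0^{1/a} (1-ta) \Pi_{jk} \, dt, \ \int_{1/a}^{1/b} (ta-1) \Pi_{jk} \, dt \right\} \ge 0 .
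\end{equation}
Since $F^0_{jj} = 0$, we have $F_{*j} = F^0_{*j} + \sum_k \eta_{jk} \ge 0$. By \eqref{eq:rows}, \eqref{eq:derivatives} and Taylor's formula at $1/b$,
\begin{align*}
F_{**} = F^0_{**} - \sum_{j \ne k} \eta_{jk} & \ge a \Pi(1/a) - \int_{1/a}^{1/b} (ta-1) \Pi''(t) \, dt \\
& = a \Pi(1/b) - (a/b-1) \Pi'(1/b) \ge 0 .
\end{align*}
If $a = b$, then $\eta = 0$ and $F = F^0$, so the choice of $*$ is immaterial.
\end{proof}

\begin{algorithm}[tb]
\caption{HORS}
\label{alg:hors}
\begin{algorithmic}
\STATE {\bfseries Input:} number of steps $n$, initial state $X_0$, sampler for $q$, unnormalized weight function
\FOR{$r = 0,\dots,n-1$}
\STATE Put $Y_0 = X_r$ and draw $Y_1,\dots,Y_d$ independently from $q$
\STATE Evaluate $w_1,\dots,w_d$ in parallel and form $F$ by \eqref{eq:hors}
\STATE Put $X_{r+1} = Y_j$ with probability $F_{0j}/w_0$, for $j = 0,\dots,d$
\ENDFOR
\STATE {\bfseries Output:} $X_0,\dots,X_n$
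\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:hors} has no tuning parameters, uses neither $W$ nor a normalizing constant, and evaluates the same $d$ weights as the samplers above. Forming $F$ takes $O(d^2)$ arithmetic operations. Indeed, each $I_j := \int_0^{1/b} (1-ta) \Pi_j \, dt$ costs $O(d)$ by polynomial division once $\Pi$ is expanded. The integral in \eqref{eq:hors} is then $(w_j I_j - w_k I_k)/(w_j-w_k)$ when $w_j \ne w_k$, and each repeated weight needs one further division.

\subsubsection{Example}

For a pool with weights $(1,2,3,4)$,
\begin{equation*}
F = \frac{1}{27} \begin{pmatrix} 0 & 5 & 8 & 14 \\ 5 & 0 & 17 & 32 \\ 8 & 17 & 0 & 56 \\ 14 & 32 & 56 & 6 \end{pmatrix} .
\end{equation*}
The heaviest state stays put with probability $1/18$. The corresponding values are $2/5$ for the HOBS, $1/3$ for the HOMS and $3/32$ for the thinned sampler.

\section{Behavior of the rerouting sampler}
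\label{sec:behavior}

From now on $P$ denotes the HORS kernel and $\cE$ its Dirichlet form. We find its gap in \S \ref{sec:gap}. The polynomial inequalities of \S \ref{sec:algebra} then give near optimality in \S \ref{sec:near}. We treat the HOPS in \S \ref{sec:hops} and rule out exact optimality in \S \ref{sec:obstruction}.

\subsection{The spectral gap}
\label{sec:gap}

Let $\Gamma$ be the probability that the HORS accepts a proposal when the current weight is $W$. By \eqref{eq:hors},
\begin{equation}
\label{eq:Gamma}
\Gamma = \frac1W \, \EE \left[ S - \sum_{j \ne k} w_j w_k \Big( \int_0^{1/\max_l w_l} (1-tW) \prod_{l \ne j,k} (1-tw_l) \, dt \Big)_{\!+} \right],
\end{equation}
where all indices run over $1,\dots,d$. We will show that no other feature of the chain slows it down. The key is the following inequality.

\begin{lemma}
\label{lem:nested}
If $s \le t$ and $m(t) > 0$, then
\begin{equation*}
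m(s) V(s) + m(t) \int_{L_s^c} (f-\mu_t)^2 \, dp \ge m(t) \Var_p f .
\end{equation*}
\end{lemma}

\begin{proof}
The function $g := f-\mu_t$ integrates to zero over $L_t \subset L_s$. By Cauchy--Schwarz,
\begin{equation*}
m(s) V(s) = m(s) \int_{L_s} g^2 \, dp - \Big( \int_{L_s \setminus L_t} g \, dp \Big)^2 \ge m(t) \int_{L_s} g^2 \, dp .
\end{equation*}
Add $m(t) \int_{L_s^c} g^2 \, dp$ and use $\int g^2 \, dp \ge \Var_p f$.
\end{proof}

\begin{theorem}
\label{thm:gap}
The HORS is reversible and $P \succeq M^d$, even if $W = \infty$. If $W < \infty$, then
\begin{equation*}
\gap(P) \ge \Gamma \ge 1-(1-1/W)^d = \gap(M^d).
\end{equation*}
The first inequality is an equality if $q$ is atomless. The second is strict if $q(0<w<W) > 0$.
\end{theorem}

\begin{proof}
Reversibility follows from Lemmas \ref{lem:flow} and \ref{lem:hors}.

\emph{The rerouted mass.} Set $\eta_{12} := 0$ unless $* = 0$. Let $\rho(t) := \prod_{l=3}^d (1-tw_l)_+$, so that $\EE \rho(t) = \ell(t)^{d-2}$, and let
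\begin{equation*}
\chi(u,t) := 1 \Big\{ \int_0^t (u-s) \rho(s) \, ds \ge 0 \Big\} .
\end{equation*}
This indicator is nondecreasing in $u$ and depends on the pool only through $w_3,\dots,w_d$. With $u = 1/w_0$, we claim that
\begin{equation}
\label{eq:layer}
\eta_{12} = w_0 w_1 w_2 \int_0^\infty (t-u)_+ \, \chi(u,t) \, \rho(t) \, 1\{Y_1,Y_2 \in L_t\} \, dt .
\end{equation}
Both sides vanish unless $w_1 w_2 > 0$ and $w_0$ is strictly the largest weight. In the remaining case, $g(t) := \int_0^t (u-s) \rho(s) \, ds$ is nonincreasing on $[u,1/b]$ and $g(u) \ge 0$. The integral in \eqref{eq:layer} is therefore
\begin{equation*}
\int_u^{1/b} (-g') \, 1\{g \ge 0\} \, dt = g(u) - g(1/b)_+ .
\end{equation*}
Since $F^0_{12} = w_0 w_1 w_2 \, g(u)$ and $F_{12} = w_0 w_1 w_2 \, g(1/b)_+$, the claim follows.

\emph{Domination.} In each pool,
\begin{equation*}
\sum_{i,j} (F_{ij}-F^0_{ij})(f_i-f_j)^2 = 2 \sum_{j \ne k} \eta_{jk} (f_*-f_j)(f_*-f_k).
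\end{equation*}
The right side is absolutely integrable, because $\sum_k \eta_{jk} \le F_{*j}$ and $\cE(f) < \infty$. Apply \eqref{eq:dirichlet} and \eqref{eq:layer}, and integrate over $Y_1$ and $Y_2$. These are independent, so a square appears:
\begin{align}
\cE(f) - \cE^0(f) & = d(d-1) \, \EE \, \eta_{12} (f_0-f_1)(f_0-f_2) \nonumber \\
& = d(d-1) \, \EE \int_0^\infty \rho(t) m(t)^2 \int (t-\tfrac1w)_+ \, \chi(\tfrac1w,t) (f-\mu_t)^2 \, dp \, dt .
\label{eq:square}
\end{align}
This is nonnegative, so $P \succeq M^d$.

\emph{The gap.} Put $u_0 := 1/W$ and $\gamma_0 := 1-(1-1/W)^d$. For $t > u_0$ we have $\chi(1/w,t) \ge \chi(u_0,t)$ and $(t-1/w(x))_+ = \int_{u_0}^t 1\{x \notin L_s\} \, ds$. Hence \eqref{eq:square} is at least
\begin{equation}
\label{eq:first}
d(d-1) \, \EE \int_{u_0}^\infty \rho(t) \chi(u_0,t) m(t) \int_{u_0}^t \Big[ m(t) \int_{L_s^c} (f-\mu_t)^2 \, dp \Big] ds \, dt .
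\end{equation}
For $t < u_0$ we have $m(t) = 1$, $\ell(t) = 1-t$ and $V(t) = \Var_p f$. This range contributes $\gamma_0 \Var_p f$ to \eqref{eq:E0}. On the remaining range use
\begin{equation*}
\ell(s)^{d-1} \ge (d-1) \int_s^\infty \ell(t)^{d-2} m(t) \, dt \ge (d-1) \, \EE \int_s^\infty \rho(t) \chi(u_0,t) m(t) \, dt .
\end{equation*}
Exchanging the order of integration gives
\begin{equation}
\label{eq:second}
\cE^0(f) \ge \gamma_0 \Var_p f + d(d-1) \, \EE \int_{u_0}^\infty \rho(t) \chi(u_0,t) m(t) \int_{u_0}^t m(s) V(s) \, ds \, dt .
\end{equation}
Add \eqref{eq:first} and \eqref{eq:second}, and apply Lemma \ref{lem:nested}:
\begin{equation*}
\cE(f) \ge \left[ \gamma_0 + d(d-1) \, \EE \int_{u_0}^\infty (t-u_0) \chi(u_0,t) \rho(t) m(t)^2 \, dt \right] \Var_p f .
\end{equation*}
Now consider a pool with $w_0 = W$. By \eqref{eq:rows}, $\gamma_0 = \EE \sum_{j \ge 1} F^0_{0j}/W$. By \eqref{eq:layer}, the second term in brackets is $\EE \sum_{j \ne k} \eta_{jk}/W$. The bracket therefore equals $\EE \sum_{j \ge 1} F_{0j}/W = \Gamma$.

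If all proposals have weights in $(0,W)$, both integrals in \eqref{eq:eta} are positive. This gives the strict inequality. Finally, for fixed proposals the acceptance probability is continuous in $w_0$, and so is its mean by bounded convergence. For atomless $q$, the test sets used after \eqref{eq:indicator} then show that $\gap(P) \le \Gamma$.
\end{proof}

\subsection{Some algebra}
\label{sec:algebra}

Fix proposals with largest weight $b > 0$, and let $\Pi(t) = \prod_{l=1}^d (1-tw_l)$. If $w_0 = a \ge b$, then $F_{0j} = w_j \Phi_j(a)$, where
\begin{equation*}
\Phi_j(a) := 1 - \sum_{k \ne j} w_k \Big( \int_0^{1/b} (1-ta) \Pi_{jk} \, dt \Big)_{\!+} .
\end{equation*}
The next lemma reduces estimates for all $a$ to the single case $a = S$.

\begin{lemma}
\label{lem:concave}
$\Phi_j(a)/a \ge \Phi_j(S)/\max(a,S)$ for all $a > 0$.
\end{lemma}

\begin{proof}
Each integral is an affine, nonincreasing function of $a$. So $\Phi_j$ is concave and nondecreasing on $[0,\infty)$, and $\Phi_j(0) = \Pi_j(1/b) \ge 0$. Use monotonicity if $a \ge S$ and concavity if $a \le S$.
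\end{proof}

\begin{lemma}
\label{lem:quarter}
Rescale the proposals so that $S = 1$. Put $T := 1/b$, $\nu := \sum_l w_l^2$ and $\psi_{jk} := \int_0^T (1-t) \Pi_{jk} \, dt$. Then
\begin{equation}
\label{eq:psi}
(\psi_{jk})_+ \le T \Pi_{jk}(T) + \sum_{l \ne j,k} w_l^2 \int_0^T t^2 \Pi_{jkl} \, dt
\end{equation}
and
\begin{equation}
\label{eq:h}
h := \sum_{j \ne k} w_j w_k (\psi_{jk})_+ \le \min(1/4, \, 3\nu).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi_{jkl} = \Pi_{jk} + t w_l \Pi_{jkl}$,
\begin{equation*}
(t \Pi_{jk})' = \Big( 1 - t \sum_{l \ne j,k} w_l \Big) \Pi_{jk} - t^2 \sum_{l \ne j,k} w_l^2 \Pi_{jkl} .
\end{equation*}
Integrating and using $\sum_{l \ne j,k} w_l \le 1$ proves \eqref{eq:psi}, whose right side is nonnegative. For \eqref{eq:h}, choose $i$ with $w_i = b$, and put $\theta := \Pi_i(T) \le e^{-T(1-b)} = e^{1-T}$.

\emph{The case $\nu \ge 1/12$.} Here it suffices to show $h \le 1/4$. Let $\tau := \min(2,T) \ge 1$. As $\Pi_{jk}$ is nonnegative and nonincreasing on $[0,T]$, the integral $\int_0^\tau (1-t) \Pi_{jk} \, dt$ is at least both $0$ and $\psi_{jk}$. By \eqref{eq:derivatives},
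\begin{equation*}
h \le \int_0^\tau (1-t) \Pi'' \, dt = \Pi(\tau) - (\tau-1) \Pi'(\tau).
\end{equation*}
If $b \ge 1/2$, the right side is $(1-b)\theta \le (1-b)/T = b(1-b) \le 1/4$. If $b < 1/2$, it equals
\begin{align*}
2 \Pi(2) \Big( 1 + \sum_l \frac{w_l^2}{1-2w_l} \Big) & \le 2 \prod_l (1-2w_l+w_l^2) = 2 \prod_l (1-w_l)^2 \\
& \le 2e^{-2-\nu} \le 2e^{-25/12} < 1/4 .
\end{align*}

\emph{The case $\nu < 1/12$.} Here it suffices to show $h \le 3\nu$. Multiply \eqref{eq:psi} by $w_j w_k$, sum, and integrate by parts twice:
\begin{equation*}
h \le T \Pi''(T) + \sum_l w_l^2 \Big[ T^2 \Pi_l'(T) - 2T \Pi_l(T) + 2 \int_0^T \Pi_l \, dt \Big] .
\end{equation*}
Because $1-Tw_i = 0$, the boundary terms simplify. We have
\begin{equation*}
T \Pi''(T) = 2 \sum_{l \ne i} w_l \Pi_{il}(T), \quad w_i^2 T^2 \Pi_i'(T) = -\sum_{l \ne i} w_l \Pi_{il}(T), \quad w_i^2 T \Pi_i(T) = b\theta .
\end{equation*}
For $l \ne i$ we have $\Pi_l(T) = 0$ and $w_l^2 T^2 \Pi_l'(T) = -T w_l^2 \Pi_{il}(T)$. The boundary terms thus total
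\begin{equation*}
\sum_{l \ne i} w_l (1-Tw_l) \Pi_{il}(T) - 2b\theta = (1-3b)\theta .
\end{equation*}
On $[0,T]$ we also have $\Pi_l \le \Pi_i \le -\Pi_i'/(1-b)$, so $\int_0^T \Pi_l \, dt \le (1-\theta)/(1-b)$. Using $b^2 \le \nu$,
\begin{equation*}
h \le (1-3b)\theta + \frac{2\nu(1-\theta)}{1-b} \le \frac{2\nu + b^2 (T^2-4T+1) \theta}{1-b} \le \frac{2+6e^{-4}}{1-12^{-1/2}} \, \nu \le 3\nu .
\end{equation*}
The third inequality holds because $(T^2-4T+1)e^{1-T}$ has its maximum over $T \ge 1$ at $T = 5$.
\end{proof}

\subsection{Near optimality}
\label{sec:near}

\begin{theorem}
\label{thm:near}
For every $(p,q)$ and every $d \ge 2$,
\begin{equation*}
\Gamma \ge \frac34 \, G \qquad \text{and} \qquad \Gamma \ge G - \frac{13\sigma^2}{d} \min(1,d/W).
\end{equation*}
If $w$ takes at most one value in $(0,W)$, then $\Gamma = G$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:concave} and \ref{lem:quarter}, a state of weight $W$ accepts one of the given proposals with probability at least
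\begin{equation}
\label{eq:poolwise}
\min(1,S/W)(1-h), \qquad \text{where } h \le \min \Big( \frac14, \ \frac{3 \sum_l w_l^2}{S^2} \Big).
\end{equation}
The first bound follows by taking expectations.

For the second, we estimate the loss $h \min(1,S/W)$. On $\{S \ge d/2\}$ it is at most $12 \sum_l w_l^2 / (d \max(d,W))$, whose mean is $(12\sigma^2/d) \min(1,d/W)$. On $\{S < d/2\}$ it is at most $\frac14 \min(1,d/W)$, and this event has probability at most $4\sigma^2/d$ by Chebyshev's inequality.

For the last assertion, a pool containing a proposal of weight $W$ always leads to acceptance. In any other pool the positive proposal weights are equal, say $r$ in number. If $r \ge 2$, each relevant $\psi_{jk}$ equals $\int_0^r (1-t)(1-t/r)^{r-2} \, dt = 0$. So $h = 0$ for every $r$, and $\Gamma \ge G$. The reverse inequality is in the proof of Theorem \ref{thm:limit}.
\end{proof}

Since $\EE S = d$, we have
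\begin{equation}
\label{eq:mean}
\EE \min(1,S/d) = 1 - \tfrac12 \EE |S/d-1| \ge 1 - \frac{\sigma}{2\sqrt d} .
\end{equation}
Together with $\min(1,S/W) \ge \min(1,d/W) \min(1,S/d)$, this shows that $G$ and $\Gamma$ are both $(1-o(1)) \min(1,d/W)$ when $\sigma^2 = o(d)$. The table in \S \ref{sec:intro} now follows from Lemma \ref{lem:thinned} and the value $d \, \EE[1/(W+S-w_1)]$ of the MTM-IS gap \cite{yang2023}.

The earlier samplers have no comparable guarantee. Let $w$ take two values, one of which is $W = d$, and let the $q$-mass of that value tend to zero. Then $\Gamma = G \to 1$. The thinned sampler has gap $1-(1-1/d)^d$, and the MTM-IS gap tends to $d/(2d-1)$. For large $d$, the worst-case ratios of asymptotic variance to $\Var_p f$ are thus about $1$, $2.16$ and $3$ respectively.

The gain also holds for convergence from a fixed initial state.

\begin{theorem}
\label{thm:tv}
For every $x$ with $w(x) > 0$ and every $n$,
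\begin{equation*}
\| P^n(x,\cdot)-p \|_{TV} \le (1-\delta)^n, \qquad \delta := \min(1,d/W) \big( 1-12\sigma/\sqrt d \, \big)_+ .
\end{equation*}
\end{theorem}

\begin{proof}
Suppose $S > 0$. Let $i$ be the first proposal of largest weight, and put $\varepsilon := w_i/S$. We claim that for every $w_0 > 0$ and $j \notin \{0,i\}$,
\begin{equation}
\label{eq:minor}
F_{0j}/w_0 \ge (1-10\varepsilon)_+ \, w_j / \max(w_0,S).
\end{equation}
We may assume $S = 1$ and $\varepsilon \le 1/10$. Write $T = 1/\varepsilon$.

If $w_0 \ge \varepsilon$, use \eqref{eq:psi} with $1-z \le e^{-z}$ and $\sum_l w_l^2 \le \varepsilon$. This gives
\begin{equation*}
1-\Phi_j(1) \le \max_k \, (\psi_{jk})_+ \le T e^{2-T} + \frac{2\varepsilon}{(1-3\varepsilon)^3} \le 6\varepsilon,
\end{equation*}
and Lemma \ref{lem:concave} yields \eqref{eq:minor}.

If $w_0 < \varepsilon$, we may take $* = i$, and the second largest weight in the pool is at most $\varepsilon$. Split the integral defining $F_{0j}$ at $T$. On $[0,T]$ its integrand is at least $\prod_{l=1}^d (1-tw_l) \ge (1-t\varepsilon)^{1/\varepsilon}$. Beyond $T$ it is at least $-(t\varepsilon-1) e^{-t(1-2\varepsilon)}$. Therefore
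\begin{equation*}
\frac{F_{0j}}{w_0} \ge w_j \left( \frac{1}{1+\varepsilon} - \frac{\varepsilon e^{2-T}}{(1-2\varepsilon)^2} \right) \ge (1-2\varepsilon) w_j,
\end{equation*}
which again gives \eqref{eq:minor}.

Replacing $w_0$ by $W$ on the right side of \eqref{eq:minor} and averaging over proposals gives a measure, independent of $x$, that lies below every $P(x,\cdot)$. Its mass is at least
\begin{equation*}
\EE \big[ (1-11\varepsilon)_+ \min(1,S/W) \big] \ge \min(1,d/W) \Big( \EE \min(1,S/d) - \frac{11}{d} \, \EE \max_{l \ge 1} w_l \Big).
\end{equation*}
By \eqref{eq:mean} and $\EE \max_l w_l \le (\EE \sum_l w_l^2)^{1/2} = \sigma \sqrt d$, this mass is at least $\delta$. Doeblin's coupling completes the proof.
\end{proof}

\begin{svgraybox}
If $\sigma^2 = o(d)$ and $d/W \to s$, the HORS converges in total variation at the rate $(1-s)_+ + o(1)$ per step. For atomless proposals no exact rule does better, and the thinned sampler has rate $e^{-s} + o(1)$.
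\end{svgraybox}

\subsection{The higher-order programming sampler}
\label{sec:hops}

The HOPS maximizes the Frobenius inner product of the pool's transition matrix with the matrix whose rows all equal the weight vector \cite{huntsman2021}. In our notation, it maximizes $\sum_{i,j} F_{ij} w_j/w_i$ over flows. Its reversibility was left open in \cite{huntsman2021}.

\begin{theorem}
\label{thm:hops}
Suppose the weights in a pool are positive and distinct. Lay them out in increasing order as consecutive intervals $J_i$ of length $w_i$ filling $[0,\bar S]$. The unique HOPS flow is
\begin{equation}
\label{eq:hops}
F_{ij} = | J_i \cap (\bar S - J_j) | ,
\end{equation}
which is symmetric. If $w$ has an atomless law under $q$, then the HOPS is reversible and its gap tends to $0$ as $d \to \infty$.
\end{theorem}

\begin{proof}
We use the usual exchange argument from optimal transport. Suppose $F_{ij},F_{kl} > 0$ with $w_i < w_k$ and $w_j < w_l$. Moving a small mass $\varepsilon$ from each of these entries to $F_{il}$ and $F_{kj}$ raises the objective by $\varepsilon (1/w_i-1/w_k)(w_l-w_j) > 0$. An optimal flow therefore has no such pair of entries. The only such flow is obtained by filling the lightest rows from the heaviest columns, and this is \eqref{eq:hops}.

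Let $U(v) := p(w \le v)$, which is continuous, and let $f := |U(w)-1/2|$. Then $\Var_p f = 1/48$. With $Y_0 \sim p$, set
\begin{equation*}
\Delta := \sup_v \Big| \bar S^{-1} \sum_{l=0}^d w_l 1\{w_l \le v\} - U(v) \Big| \le 1 .
\end{equation*}
The strong law gives convergence at each $v$ as $d \to \infty$. By monotonicity and the continuity of $U$, it follows that $\Delta \to 0$ almost surely. Every point of $J_l/\bar S$ is within $\Delta$ of $U(w_l)$. Hence $F_{0j} > 0$ implies $|U(w_0)+U(w_j)-1| \le 2\Delta$, and so $|f_0-f_j| \le 2\Delta$. The gap is therefore at most $96 \, \EE \Delta^2 \to 0$.
\end{proof}

With many proposals, then, the HOPS nearly reflects the quantile of the current weight, and it barely changes the distance of that quantile from $1/2$. This asymptotic statement does not contradict the finite experiments of \cite{huntsman2021}. For the same $(p,q)$ with $W < \infty$, the gap of the HORS tends to $1$.

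\subsection{An obstruction to exact optimality}
\label{sec:obstruction}

With one proposal, the Metropolis rule attains $G = 1/W$ for every target. This has no analogue for two.

\begin{theorem}
\label{thm:obstruction}
For $d = 2$, no exact rule has gap $G$ for every $(p,q)$ with $q$ atomless.
\end{theorem}

\begin{proof}
Suppose some flow does. We use atomless spaces divided into finitely many \emph{levels} of constant unnormalized weight. Applying \eqref{eq:indicator} to small subsets of a level shows that the acceptance probability on each level is at least $G$.

Fix a pool with positive weights $a \ge b,c$, and consider three levels with these weights. From the level of $a$, acceptance has probability at most $\min(1,S/a)$ in each pool and at least $G$ on average. So equality holds in every pool, and the outflow from $a$ in our pool is $\min(a,b+c)$. Now give the levels of $a,b,c$ the masses $1-\varepsilon-\varepsilon^2$, $\varepsilon^2$, $\varepsilon$. Then $1-G \le (\varepsilon+\varepsilon^2)^2$, while the level of $b$ stays put with probability at least $2\varepsilon(1-\varepsilon-\varepsilon^2) F_{bb}/b$. Letting $\varepsilon \to 0$ gives $F_{bb} = 0$, and likewise $F_{cc} = 0$.

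Thus, in every pool $\{i,j,k\}$ with positive weights, the outflow from $i$ is $o_i = w_i-(w_i-w_j-w_k)_+$. The outflows determine $F_{ij}+F_{ji} = o_i+o_j-o_k$. If $Z$ is the $q$-mean of the unnormalized weights, \eqref{eq:dirichlet} shows that the Dirichlet form $\tilde\cE$ of this flow satisfies
\begin{equation}
\label{eq:forced}
Z \, \tilde\cE(f) = \EE \big[ \big( w_0-(w_0-w_1-w_2)_+ \big) (f_0-f_1)(f_0-f_2) \big] .
\end{equation}

Take four levels of mass $1/4$ with weights $1$, $1-2\varepsilon$, $1-4\varepsilon$, $3\varepsilon$, on which $f$ has the values $-3+10\varepsilon$, $1$, $2$, $0$. Under $q$ we have $\EE wf = 0$, $\EE f = O(\varepsilon)$ and $\EE f^2 = 7/2+O(\varepsilon)$. Also $Z \Var_p f = \EE wf^2$ and $1-G = (1-4\varepsilon)/16$.

For small $\varepsilon$, the positive part in \eqref{eq:forced} is nonzero in only two situations. Either both proposals have weight $3\varepsilon$ and the current state is heavier, or $w_0 = 1$ and $\{w_1,w_2\} = \{1-4\varepsilon,3\varepsilon\}$. Consequently
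\begin{align*}
Z \big( \tilde\cE(f) - G \Var_p f \big) & = \frac{1-4\varepsilon}{16} \, \EE wf^2 - \frac{1}{16} \, \EE (w-6\varepsilon) f^2 - \frac{15\varepsilon}{32} + O(\varepsilon^2) \\
& = -\frac{\varepsilon}{32} + O(\varepsilon^2).
\end{align*}
This is negative for small $\varepsilon$, a contradiction.
\end{proof}

\subsection{Remarks on sampling}
\label{sec:remarks}

The comparison extends to a standard class of local proposals \cite{tjelmeland2004}. Draw an auxiliary variable $z$ given the current state, and let $p_z$ be the conditional law of the state given $z$ in stationarity. Then draw $d$ independent proposals from some $q_z \gg p_z$, and weight them by $dp_z/dq_z$. The Dirichlet form of any rule is the average over $z$ of its Dirichlet forms for $(p_z,q_z)$. The ordering
\begin{equation*}
\text{HORS} \succeq \text{thinned} \succeq \text{MTM-IS} \succeq \text{HOMS} \succeq \text{HOBS}
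\end{equation*}
therefore persists, with all rules applied to the same pool.

Several limits of our results should be kept in view. The proofs use independent proposals, possibly after conditioning as above, and do not cover the sampling without replacement used in the experiments of \cite{huntsman2021}. All comparisons retain one state per pool; estimators that recycle the other states are a separate matter. The HORS may have negative eigenvalues, so outside the regime of Theorem \ref{thm:tv} we claim an advantage in asymptotic variance and spectral gap but not in total variation. We also do not claim that it dominates the HOPS or the rules of \cite{suwa2010,neal2024} on every target. For atomless proposals, Theorems \ref{thm:limit} and \ref{thm:near} show that none of these can exceed its gap by a factor greater than $4/3$.

Finally, we do not know the largest fraction of $G$ that a single rule can guarantee. For $d = 2$ it lies in $[3/4,1]$ and no rule achieves the value $1$. Rerouting through the second heaviest state as well as the heaviest is a natural way to try to raise the lower bound.

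\end{document}
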